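\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\Out}{\mathrm{Out}}
\newcommand{\SOut}{\mathrm{SOut}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}

\begin{document}

\title[Surface classes in the homology of $\Out(F_n)$]
{Surface classes in the unstable homology of $\Out(F_n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

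\begin{abstract}
The mapping class group of a surface with free fundamental group maps to $\Out(F_n)$, and we show that this map need not vanish on reduced rational homology. Four commuting Dehn twists on the once-punctured non-orientable surface of genus four represent twice the first Morita class. For the index two subgroup $\SOut(F_n)$ there is an infinite family of examples: if $n\geq4$ is even and the surface is orientable of genus one or non-orientable of genus at least three, then the rank of the map in degree $n-1$ is at least the dimension of the space of modular forms of weight $n$. This settles two variants of a problem of Morita. His original case of once-punctured orientable surfaces remains open.
\end{abstract}

\maketitle

%*********************************************************
\section{Introduction}
\label{sec:intro}

A mapping class of a punctured surface induces an outer automorphism of a free group $F_n$. On the level of moduli spaces this amounts to forgetting the cyclic orderings of a fatgraph, and it underlies Kontsevich's comparison of Lie and associative graph homology \cite{Ko}. By Galatius' theorem \cite{Ga}, the resulting map on reduced rational homology is zero in a stable range. Beyond that range both groups have a great deal of homology \cite{BV,HZ}, and one would like to know whether any of it is shared. Morita \cite[\S4]{Mo2} records this as a well known problem for orientable surfaces with one puncture or one boundary component, and he remarks that the known results suggest that the maps are trivial. To our knowledge, no surface of any kind has been known for which the map is non-zero.

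The best understood unstable classes of $\Out(F_n)$ are the Morita classes $\mu_k\in H_{4k}(\Out(F_{2k+2}))$ of \cite{Mo1}. They were generalized by Conant-Vogtmann \cite{CV}, described as abelian cycles by Conant-Hatcher-Kassabov-Vogtmann \cite{CHKV}, and recently shown to be non-zero by Kupers-Miller-Patzt \cite{KMP}. Our first main Theorem \ref{thm:morita} says that every generalized Morita class of a trivalent graph comes from the mapping class group of a non-orientable surface. In particular, the mapping class group of the once-punctured non-orientable surface of genus four surjects in degree four homology onto $H_4(\Out(F_4);\Q)\cong\Q$. Thus both maps in Morita's problem can be non-trivial once orientability is dropped.

Mapping classes of an orientable surface act on homology with determinant one, so they lie in the index two subgroup $\SOut(F_n)$, and it is natural to ask the same question for this smaller target. For even $n$, classes in $H_{n-1}(\SOut(F_n))$ were introduced by Brun-Willwacher \cite{BW} and by Kupers-Miller-Patzt \cite{KMP}, who proved theirs to be non-zero; see \cite{GVW} for an account and for the most recent computations. Our second main Theorem \ref{thm:modular} treats all orientable surfaces of genus one, and all non-orientable surfaces of genus at least three, whose fundamental group has even rank $n\geq 4$. It says that restriction from $H^{n-1}(\SOut(F_n);\Q)$ to the mapping classes of determinant one has rank at least $\dim M_n$, where $M_n$ is the space of modular forms of weight $n$ for $SL_2(\Z)$. This rank is always positive and grows at least linearly in $n$.

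The cohomology classes used for the second theorem come from $SL_n(\Z)$. They are dual to generalized modular symbols in the sense of Ash-Borel \cite{AB}, whose relation to modular forms of weight $n$ is due to Bergeron-Charollois-Garc\'\i a \cite{BCG} and Branchereau \cite{Br}. What is new here is that they survive on mapping class groups. We see this by separating two scales, making the homology classes of the punctures very short compared with those of the handle.

We emphasize that we do not settle Morita's problem as he stated it. Both of our constructions give zero for once-punctured orientable surfaces, in each case through an exact cancellation; see Remarks \ref{rem:orientable} and \ref{rem:symplectic}.

The paper is organized as follows. Section \ref{sec:background} fixes notation and collects the results that we quote. Section \ref{sec:twists} compares abelian cycles of Dehn twists with generalized Morita classes. Section \ref{sec:modular} computes the special cycles near a cusp and restricts them to mapping class groups.

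%*********************************************************
\section{Background and notation}
\label{sec:background}

Homology and cohomology have rational coefficients unless others are shown.

\subsection{Surfaces and free groups}

Let $\Sigma_g^s$ and $N_g^s$ denote the compact orientable and non-orientable surfaces of genus $g$ with $s\geq1$ boundary components. For such a surface $S$, the group $MC(S)$ consists of isotopy classes of homeomorphisms fixing the boundary pointwise. With $n=1-\chi(S)$ and a base point on the boundary, there are homomorphisms
\[
MC(S)\to\Aut(F_n)\to\Out(F_n)\to GL_n(\Z).
\]
The map to $\Out(F_n)$ factors through the mapping class group of the punctured surface $S-\partial S$, so non-vanishing results for $MC(S)$ apply to that group too. We write $\SOut(F_n)$ and $MC^+(S)$ for the preimages of $SL_n(\Z)$. If $S$ is orientable, then $MC^+(S)=MC(S)$.

\begin{definition}[The group $\Gamma(X,x)$]
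Let $X$ be a connected graph or bordered surface whose fundamental group has rank at least two, and let $x=(x_1,\ldots,x_m)$ be distinct points of $X$. Then $\Gamma(X,x)$ is the group of self homotopy equivalences of $X$ fixing each $x_i$, up to homotopy relative to $x$.
\end{definition}

There is an extension \cite[\S2]{CHKV}
\begin{equation}
\label{eq:ext}
1\to\prod_{i=1}^m\pi_1(X,x_i)\to\Gamma(X,x)\to\Out(\pi_1X)\to1,
\end{equation}
in which the quotient acts on the first homology of each factor in the standard way. If $x_i$ is a univalent vertex of a graph, then a loop in the $i$-th factor acts by inserting itself into the edge at $x_i$. A homotopy equivalence $X\to X'$ may be deformed to match any given marked points, and it then identifies the two extensions. If further edges are attached to $X$ at the points $x_i$, then extension by the identity maps $\Gamma(X,x)$ to the outer automorphism group of the enlarged fundamental group.

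\subsection{Generalized Morita classes}

Commuting elements $g_1,\ldots,g_p$ of a group $\Pi$ define a map $\Z^p\to\Pi$. The image of the fundamental class is the {\em abelian cycle} $\{g_1,\ldots,g_p\}\in H_p(\Pi)$.

\begin{definition}[The class $\mu(G)$]
Let $G$ be a connected trivalent graph with $2k$ vertices. Attach an oriented circle $c_v$ at each vertex $v$ to obtain a graph $\widehat G$ of rank $3k+1$. For a half-edge $h$ of $G$ at $v$, the {\em twist} $t_h$ is the homotopy equivalence of $\widehat G$ that inserts $c_v$ at the beginning of $h$. Twists commute, and the product of the three twists at $v$ is homotopic to the identity. Choosing two twists at every vertex therefore gives an abelian cycle
\[
\mu(G)\in H_{4k}(\Out(F_{3k+1})),
\]
well defined up to sign, called the {\em generalized Morita class} of $G$.
\end{definition}

For the theta graph $\Theta$, the twists generate the group of automorphisms $y\mapsto c^iy(c')^j$, $z\mapsto c^kz(c')^l$ of $\langle c,c',y,z\rangle$, and $\mu(\Theta)$ is the first Morita class up to a non-zero factor \cite{CHKV}.

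\begin{theorem}[\cite{CHKV,CV,HV,Mo1}]
\label{thm:known}
The group $H_4(\Out(F_4))$ is one-dimensional and is spanned by $\mu(\Theta)$.
\end{theorem}

\subsection{Classes dual to submanifolds}
\label{subsec:dual}

Suppose that a discrete group $\Pi$ acts smoothly on a contractible manifold. An invariant, locally finite family of closed cooriented submanifolds of codimension $j$ determines a class in $H^j(\Pi)$, the sum of their Thom classes. This construction commutes with transverse pull-back along equivariant maps. When $j=1$ the submanifolds may be weighted equivariantly by elements of a $\Pi$-module $W$. One then obtains a class in $H^1(\Pi;W)$, whose cocycle adds up the signed weights of the submanifolds crossed by a path.

\subsection{Modular forms}
\label{subsec:forms}

Let $n\geq4$ be even. We use the following classical facts. The space $M_n$ has a basis consisting of an Eisenstein series, whose $d$-th Fourier coefficient is $\sum_{a|d}a^{n-1}$ for $d\geq1$, and of normalized cuspidal Hecke eigenforms. If $f$ is such an eigenform with Fourier coefficients $a_d(f)$, then
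\begin{equation}
\label{eq:hecke}
a_d(f)f(\tau)=d^{\,n-1}\sum_{a\delta=d}\ \sum_{\beta=0}^{a-1}a^{-n}f\Big(\frac{\delta\tau+\beta}{a}\Big).
\end{equation}
Moreover $\int_0^\infty f(iy)\,dy\neq0$. Indeed, by the functional equation this integral is a non-zero multiple of $L(f,n-1)$, which is an absolutely convergent Euler product.

%*********************************************************
\section{Dehn twists and Morita classes}
\label{sec:twists}

We first show that certain abelian cycles in $\Gamma(X,x)$ depend only on the homology classes of the loops involved, and do so linearly. This lets us expand twists about boundary curves in terms of twists about the circles $c_v$.

\subsection{The Linearity Lemma}

\begin{lemma}[Linearity Lemma]
\label{lem:linear}
Let $A\subset\Out(\pi_1X)$ be free abelian with basis $t_1,\ldots,t_p$, where $p\geq0$, and put $H=H_1(X)$. There is a linear map
\[
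\Phi:(H^{\otimes m})^A\to H_{p+m}(\Gamma(X,x))
\]
with the following properties:
\begin{itemize}
\item[i.] if lifts $\tilde t_i\in\Gamma(X,x)$ of the $t_i$ and elements $u_j\in\pi_1(X,x_j)$ all commute, then
\[
\{\tilde t_1,\ldots,\tilde t_p,u_1,\ldots,u_m\}=\Phi([u_1]\otimes\cdots\otimes[u_m]);
\]
\item[ii.] if $\gamma\in\Out(\pi_1X)$ normalizes $A$ and acts on it with determinant $e=\pm1$, then $\Phi(\gamma\xi)=e\,\Phi(\xi)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\tilde A$ be the preimage of $A$ in (\ref{eq:ext}). Its Hochschild-Serre spectral sequence has $E^2_{i,j}=0$ when $i>p$ or $j>m$. Hence
\[
H_{p+m}(\tilde A)\cong E^2_{p,m}=H_p(A;H^{\otimes m})\cong\Lambda^pA\otimes(H^{\otimes m})^A.
\]
Define $\Phi(\xi)$ to be the image of $(t_1\wedge\cdots\wedge t_p)\otimes\xi$ in the homology of $\Gamma(X,x)$. The elements in (i) define a map from the product extension $\Z^m\to\Z^{p+m}\to\Z^p$ to that of $\tilde A$, so (i) follows from naturality. A lift of $\gamma$ normalizes $\tilde A$ and acts on the displayed group by $e\gamma$. It acts trivially on the homology of $\Gamma(X,x)$, which gives (ii).
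\end{proof}

\subsection{Reduction to Hamiltonian graphs}

The three-term relation in the next proof is contained in the rank two calculations of \cite{CHKV}. We derive it directly.

\begin{lemma}
\label{lem:hamiltonian}
Every class $\mu(G)$ is a linear combination of classes $\mu(G')$, where $G'$ has the same number of vertices as $G$ and contains a Hamiltonian cycle.
\end{lemma}

\begin{proof}
Take an edge of $G$ with distinct endpoints $v,v'$. Let $X\subset\widehat G$ consist of this edge, the circles at $v$ and $v'$, and short initial segments of the four other half-edges at $v$ and $v'$, which end at points $x_1,\ldots,x_4$. The three ways of dividing these four segments into two pairs, one pair at each vertex, give graphs $G=G_1$, $G_2$ and $G_3$. Twists at the remaining vertices commute with $\Gamma(X,x)$, so there is a homomorphism
\[
\Gamma(X,x)\times\Z^{4k-4}\to\Out(F_{3k+1}).
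\]
Write $c,c'\in H_1(X)$ for the classes of the two circles, and apply Lemma \ref{lem:linear} with $p=0$. Up to sign, the $\mu(G_i)$ are the images of the products of the fundamental class of $\Z^{4k-4}$ with
\[
\Phi(c\otimes c\otimes c'\otimes c'),\quad\Phi(c\otimes c'\otimes c\otimes c'),\quad\Phi(c\otimes c'\otimes c'\otimes c).
\]
By (ii), $\Phi$ is invariant under $GL_2(\Z)$. Thus $\Phi((c+jc')^{\otimes4})$ does not depend on $j\in\Z$, and the coefficient of $j^2$ in it vanishes. Since $\Phi$ is also invariant under exchanging $c$ and $c'$, this coefficient is twice the sum of the three displayed classes. Therefore $\mu(G_1)=\pm\mu(G_2)\pm\mu(G_3)$.

Now choose an embedded cycle in $G$. If it is not Hamiltonian, then some edge joins a vertex $v$ on the cycle to a vertex $v'$ off it. In the corresponding graphs $G_2$ and $G_3$ the cycle passes through both $v$ and $v'$, so it is one edge longer. The lemma follows by iteration.
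\end{proof}

\subsection{Twists on a Klein bottle}

\begin{construction}
\label{con:surface}
Let $G$ have a Hamiltonian cycle $v_1,\ldots,v_m$, where $m=2k$. The other $k$ edges of $G$ pair off the indices $1,\ldots,m$. For $\epsilon=\pm1$, form the torus or Klein bottle
\[
(\R/\Z\times[0,m])\big/\big((\theta,m)\sim(\epsilon\theta,0)\big).
\]
Remove a small open disk about each point $(\frac12,i-\frac12)$ to obtain a surface $K_\epsilon$ with boundary curves $\partial_1,\ldots,\partial_m$, and choose $x_i\in\partial_i$. For $i=1,\ldots,m$, let $c_i$ be the oriented curve $\R/\Z\times\{i\}$. We orient the $\partial_i$ so that in homology
\begin{equation}
\label{eq:boundary}
\partial_1=c_1-\epsilon c_m,\qquad \partial_i=c_i-c_{i-1}\quad(i\geq2).
\end{equation}
Finally, for each of the $k$ pairs $\{i,j\}$, attach a band to $K_\epsilon$ joining $x_i$ to $x_j$, and call the result $S_\epsilon$.

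The surface $S_\epsilon$ has $k$ boundary components and Euler characteristic $-3k$, so $S_{-1}\cong N_{2k+2}^k$. The curves $c_i$, together with curves in $K_\epsilon$ parallel to the $\partial_i$, are $4k$ disjoint two-sided curves. We denote the abelian cycle of their Dehn twists by $z_\epsilon(G)\in H_{4k}(MC(S_\epsilon))$.
\end{construction}

\begin{proposition}
\label{prop:twice}
The image of $z_\epsilon(G)$ in $H_{4k}(\Out(F_{3k+1}))$ is $\pm(1-\epsilon)\mu(G)$.
\end{proposition}

\begin{proof}
The surface $K_\epsilon$ retracts onto the union of the $c_i$ and the image of $\{0\}\times[0,m]$. This is the Hamiltonian cycle with a circle $c_i$ attached at each $v_i$. Add a short segment at each $v_i$, mark its free end, and call the resulting graph $X$. We identify $\Gamma(K_\epsilon,x)$ with $\Gamma(X,x)$. Attaching bands corresponds to attaching the remaining edges of $G$, which turns $X$ into $\widehat G$. So both classes in the statement come from $H_{2m}(\Gamma(X,x))$ under the same homomorphism, and it suffices to compare them there.

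Let $t_i\in\Out(\pi_1X)$ be the twist of the half-edge leaving $v_i$ towards $v_{i+1}$, with indices modulo $m$. On homology, $t_i$ fixes every $c_j$ and adds $c_i$ to the Hamiltonian cycle. Hence the $t_i$ are a basis of a free abelian group $A$, and we let $\Phi$ be the map of Lemma \ref{lem:linear}. By (i), $\mu(G)$ is represented by
\[
\nu=\Phi(c_1\otimes\cdots\otimes c_m).
\]
With suitable directions, the Dehn twist about $c_i$ is a lift of $t_i$, and the Dehn twist parallel to $\partial_i$ is the loop $\partial_i$ in the $i$-th factor of (\ref{eq:ext}). So by (i) again, $z_\epsilon(G)$ is represented up to sign by $\Phi(\partial_1\otimes\cdots\otimes\partial_m)$.

Expand this tensor using (\ref{eq:boundary}). Every monomial is $A$-invariant. The automorphism of $X$ that reflects the circle $c_i$ inverts $t_i$ and commutes with the other $t_j$. By (ii), $\Phi$ therefore kills each monomial in which $c_i$ occurs an even number of times. As there are $m$ factors, a surviving monomial contains each $c_i$ exactly once. If its $i$-th factor is $c_{i-1}$, then its $(i-1)$-st factor must be $c_{i-2}$, and so on around the cycle. Only two monomials remain, and since $m$ is even,
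\[
\Phi(\partial_1\otimes\cdots\otimes\partial_m)=\nu+\epsilon\,\Phi(c_m\otimes c_1\otimes\cdots\otimes c_{m-1}).
\]
The rotation of the graph $X$ taking each oriented circle $c_i$ to $c_{i+1}$ permutes the $t_i$ cyclically, and so has determinant $-1$ on $A$. It carries the last tensor to $c_1\otimes\cdots\otimes c_m$. By (ii) the last term is thus $-\epsilon\nu$, as required.
\end{proof}

\begin{theorem}
\label{thm:morita}
For every connected trivalent graph $G$ with $2k$ vertices, the class $\mu(G)$ lies in the image of
\[
H_{4k}(MC(N_{2k+2}^k))\to H_{4k}(\Out(F_{3k+1})).
\]
In particular, the maps from $H_4(MC(N_4^1))$ to $H_4(\Aut(F_4))$ and to $H_4(\Out(F_4))$ are both non-zero.
\end{theorem}

\begin{proof}
The first statement follows from Lemma \ref{lem:hamiltonian} and Proposition \ref{prop:twice} with $\epsilon=-1$. For the second, take $G=\Theta$, apply Theorem \ref{thm:known}, and recall that the map to $\Out(F_4)$ factors through $\Aut(F_4)$.
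\end{proof}

\begin{remark}
\label{rem:orientable}
For $\epsilon=1$ and untwisted bands the surface is $\Sigma_{k+1}^k$, and the two surviving monomials cancel. This is where non-orientability is used. We make no claim that $\mu(G)\neq0$ when $k>1$.
\end{remark}

%*********************************************************
\section{Modular forms and special outer automorphisms}
\label{sec:modular}

Throughout this section $n\geq4$ is even, $b=n-2$, and $L$ is an oriented lattice of rank $n$.

\subsection{Special cycles}

Let $\cX$ be the convex cone of positive definite symmetric bilinear forms on $L_\R$.

\begin{definition}[The classes $\zeta_d$]
Fix $d\geq1$. For $v\in L$ and $w\in L^*$ with $w(v)=d$, let $\cX_{v,w}$ be the zero set of the submersion
\begin{equation}
\label{eq:defining}
\cX\to(\ker w)_\R^*,\qquad q\mapsto q(v,\cdot)|_{\ker w}.
\end{equation}
Orient $\ker w$ so that $v$ followed by a positive basis of $\ker w$ is positive. This coorients $\cX_{v,w}$. We write $\zeta_d\in H^{n-1}(SL(L))$ for the class of the family of all these submanifolds.
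\end{definition}

The family is indeed locally finite. If $q\in\cX_{v,w}$, then $q(v,\cdot)$ is a multiple of $w$, so
\begin{equation}
\label{eq:norms}
\|v\|_q\,\|w\|_q=d.
\end{equation}
On a compact subset of $\cX$ both factors are bounded below, hence also above, and only finitely many pairs occur.

\subsection{Separation of scales}

Fix a splitting $L=V\oplus U$ with $V=\Z^2$. Let $P\subset SL(L)$ be the subgroup fixing $U$ pointwise, so that
\[
1\to\Hom(V,U)\to P\to SL(V)\to1.
\]
The kernel is the fundamental group of the torus $T=\Hom(V,U_\R/U)$.

The rational cohomology of $SL(V)$ vanishes above degree one with any coefficients. Consequently, for every extension $\Pi_0\to\Pi\to SL(V)$ there is a natural exact sequence
\begin{equation}
\label{eq:leray}
0\to H^1(SL(V);H^b(\Pi_0))\to H^{b+1}(\Pi)\to H^{b+1}(\Pi_0)^{SL(V)}\to0.
\end{equation}
For $\Pi=P$ the last term vanishes, because $-1\in SL(V)$ acts on $H^{b+1}(T)$ by $-1$. Thus $H^{n-1}(P)=H^1(SL(V);H^b(T))$.

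Evaluation at $v\in V$ is a map $T\to U_\R/U$, and we write $v^b\in H^b(T)$ for the pull-back of the orientation class. This is a non-zero equivariant polynomial of degree $b$ in $v$. It therefore embeds the irreducible representation $W=\Sym^bV_\Q$ in $H^b(T)$. The image is a direct summand, by complete reducibility, and an automorphism of $U_\Q$ acts on it through its determinant.

For $\tau$ in the upper half plane $\HH$, let $q_\tau$ be the form on $V_\R$ in which $(x,y)$ has squared length $|x\tau+y|^2/\mathrm{Im}\,\tau$.

\begin{definition}[The classes $\xi_d$]
For $v,v'\in V$ with $\det(v,v')=d$, consider the geodesic $\gamma_{v,v'}=\{\tau:q_\tau(v,v')=0\}$. Coorient it by the sign of $q_\tau(v,v')$ and give it the weight $v^b$. This family defines a class $\xi_d\in H^1(SL(V);W)$.
\end{definition}

\begin{proposition}
\label{prop:cusp}
The restriction of $\zeta_d$ to $P$ is $\pm\xi_d$.
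\end{proposition}

\begin{proof}
Choose a positive definite form $q_U$ on $U_\R$ such that for no non-zero $u\in U$ is $q_U(u,\cdot)$ a multiple of an integral functional. Since $b\geq2$, this excludes only countably many proper linear subspaces. Let $\HH^0\subset\HH$ be the set where all non-zero vectors of $V$ have length greater than $\frac12$. It is the complement of disjoint closed horoballs, and so is contractible.

Fix $\eta>0$. For $\tau\in\HH^0$ and $\sigma\in\Hom(V,U_\R)$, define a form $q$ on $L_\R$ by
\[
\|v+u\|_q^2=\|v\|_{q_\tau}^2+\eta^2\|u-\sigma v\|_{q_U}^2\qquad(v\in V_\R,\ u\in U_\R).
\]
These forms make up a contractible $P$-invariant submanifold $\cY\subset\cX$. We determine which $\cX_{v+u,w}$ meet $\cY$ when $\eta$ is small. There are three cases.

If $v=0$, then $q_U(u,\cdot)$ would be a multiple of $w|_U$, which we have excluded.

If $v\neq0$ and $w|_U\neq0$, then $\|v+u\|_q>\frac12$ and $\|w\|_q\geq c/\eta$, where $c>0$ depends only on $q_U$. For $\eta<c/(2d)$ this contradicts (\ref{eq:norms}).

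Otherwise $w|_U=0$, so that $w=\det(\cdot,v')$ for a unique $v'\in V$, and $\det(v,v')=d$. Let $u_1,\ldots,u_b$ be a basis of $U$. Then $v'+\sigma v',u_1,\ldots,u_b$ is a basis of $(\ker w)_\R$ whose orientation sign is the same for all $v,v',u,\sigma$. In this basis the map (\ref{eq:defining}) becomes
\[
(\tau,\sigma)\mapsto\big(q_\tau(v,v'),\ \eta^2q_U(u-\sigma v,\cdot)\big).
\]
This is a submersion along its zero set, which is given by $\tau\in\gamma_{v,v'}$ and $\sigma v=u$.

Now sum over $u\in U$ and divide by $\Hom(V,U)$. The restriction of $\zeta_d$ is dual to the $SL(V)$-invariant family of submanifolds
\[
(\gamma_{v,v'}\cap\HH^0)\times\{\sigma\in T:\sigma v=0\}\subset\HH^0\times T,
\]
with the product coorientation up to one overall sign. The second factor is dual to $v^b$. Hence the intersection number of this family with the product of a path in $\HH^0$ and a $b$-cycle in $T$ is found by evaluating on that cycle the signed sum of the weights of the geodesics crossed. This is the definition of $\xi_d$.
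\end{proof}

\subsection{Periods}

The following is a classical kind of calculation with modular symbols.

\begin{lemma}
\label{lem:periods}
The classes $\xi_d$, for $d\geq1$, span a subspace of $H^1(SL(V);W)$ of dimension at least $\dim M_n$.
\end{lemma}

\begin{proof}
We exhibit linear functionals whose values on $\xi_d$ are non-zero multiples of the $d$-th Fourier coefficients of the basis in subsection \ref{subsec:forms}. This suffices, because a non-zero form of positive weight is not constant, so these sequences of coefficients are linearly independent.

The functional $(x,y)^b\mapsto x^b$ on $W$ is invariant under the translation $\tau\mapsto\tau+1$. Together with a horizontal segment of length one, it defines a homology class with coefficients in $W^*$. The geodesic belonging to $v=(x,y)$ and $v'=(x',y')$ joins $-y/x$ to $-y'/x'$, so it is either vertical or a semicircle of diameter at most $d$. A high segment thus crosses only vertical geodesics. Those with $x=0$ contribute nothing. Those with $x'=0$ have $(v,v')=\pm((a,\beta),(0,\delta))$ with $a,\delta>0$ and $a\delta=d$, and they all have the same coorientation. For each divisor $a$ the segment crosses $2a$ of them, each contributing $a^b$. The value on $\xi_d$ is therefore $2\sum_{a|d}a^{n-1}$, up to a fixed sign.

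Next let $f$ be a normalized cuspidal eigenform. The formula
\[
\omega_f((x,y)^b)=f(\tau)(x\tau+y)^b\,d\tau
\]
defines a closed invariant one-form with values in $W^*\otimes\mathbb C$. Near the cusp it has an invariant primitive tending to zero. Cutting off this primitive makes $\omega_f$ compactly supported modulo $SL(V)$, without changing its integrals from cusp to cusp. By Poincar\'e duality it then gives a functional on $H^1(SL(V);W)$. Up to a fixed non-zero factor, its value on $\xi_d$ is the sum of the integrals of $\omega_f(v^b)$ along $\gamma_{v,v'}$, taken over the $SL(V)$-orbits of pairs.

The orbits are free and are represented by $v=(0,\delta)$ and $v'=(-a,\beta)$, where $a\delta=d$ and $0\leq\beta<a$. The corresponding geodesics are the lines $\mathrm{Re}\,\tau=\beta/a$, all with the same coorientation. So the value is a fixed non-zero multiple of
\[
\sum_{a\delta=d}\ \sum_{\beta=0}^{a-1}\delta^{n-2}\int_0^\infty f\Big(\frac\beta a+iy\Big)dy=a_d(f)\int_0^\infty f(iy)\,dy,
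\]
where the equality is obtained by integrating (\ref{eq:hecke}) along the imaginary axis. The last integral is non-zero.
\end{proof}

\subsection{Restriction to mapping class groups}

Put $s=n-1$ and $E=V_\R/V$. Let $T_0=E^s/E$ be the torus of $s$-tuples of points of $E$ modulo simultaneous translation, and let $C\subset T_0$ be the open set where the points are distinct. With $U_0=\Z^s/\Z(1,\ldots,1)$, the intersection form on $V$ identifies
\[
\pi_1T_0=V\otimes U_0\cong\Hom(V,U_0).
\]
In particular $W$ is a direct summand of $H^b(T_0)$ as above. The next lemma uses the sign representation in the same way as Consani-Faber \cite{CF}.

\begin{lemma}
\label{lem:sign}
The restriction $W\to H^b(C)$ is a split injection of $SL(V)$-modules.
\end{lemma}

\begin{proof}
The symmetric group on $s$ letters acts on $(T_0,C)$, preserving orientation and commuting with $SL(V)$. Its determinant on $U_0$ is the sign character, so $W$ lies in the sign-isotypic part of $H^b(T_0)$.

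Let $D=T_0-C$. By duality, $H^j(T_0,C)\cong H_{2b-j}(D)$ equivariantly. Every point of $D$ is fixed by a transposition. In a suitable invariant triangulation, every simplex of $D$ is therefore fixed pointwise by a transposition, and so the chain complex of $D$ has no sign-isotypic part. Hence $H^b(T_0)\to H^b(C)$ is an isomorphism on sign-isotypic parts. These parts are direct summands, and $W$ is a direct summand of the first.
\end{proof}

\begin{theorem}
\label{thm:modular}
Let $S$ be a compact surface with non-empty boundary which is either orientable of genus one or non-orientable of genus at least three. Suppose that $n=1-\chi(S)$ is even and at least four. Then the composition
\[
H^{n-1}(SL_n(\Z))\to H^{n-1}(\SOut(F_n))\to H^{n-1}(MC^+(S))
\]
has rank at least $\dim M_n$. In particular, $H_{n-1}(MC^+(S))\to H_{n-1}(\SOut(F_n))$ is non-zero.
\end{theorem}

\begin{proof}
The surface $S$ is obtained from $\Sigma=\Sigma_1^s$ by gluing M\"obius bands to some, possibly none but not all, of its boundary components. Extension by the identity gives a map $MC(\Sigma)\to MC^+(S)$. It suffices to bound the rank after pulling back to $MC(\Sigma)$.

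Split $H_1(\Sigma;\Z)=V\oplus U_0$, where $U_0$ is spanned by the boundary curves and $V=H_1(E;\Z)$. Then $L=H_1(S;\Z)=V\oplus U$, where $U$ is generated by $U_0$ and the cores of the M\"obius bands, and contains $U_0$ with finite index. The group $MC(\Sigma)$ acts on $L$ through $P$. This action factors through the pure mapping class group $\Pi$ of the torus with $s$ marked points.

The kernel of $MC(\Sigma)\to\Pi$ is the central subgroup $\Z^s$ of boundary twists. The classes of this extension are the Euler classes of the tangent planes at the marked points. Since $E$ is a group, they are pulled back from $H^2(SL(V))=0$. Hence $H^*(\Pi)\to H^*(MC(\Sigma))$ is injective, and we may work with $\Pi$.

The space $C$ is aspherical, and the Birman exact sequence reads
\[
1\to\pi_1C\to\Pi\to SL(V)\to1.
\]
Pushing the $i$-th point along a loop $\gamma$ changes a homology class by its intersection number with $\gamma$ times the $i$-th boundary class. Thus $\Pi\to P$ covers the identity of $SL(V)$, and on kernels it is, up to sign, the composition
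\[
\pi_1C\to\pi_1T_0=\Hom(V,U_0)\subset\Hom(V,U).
\]
The last inclusion has finite index, and it pulls $v^b$ back to $[U:U_0]\,v^b$. By Lemma \ref{lem:sign} and the naturality of (\ref{eq:leray}), the map $H^{n-1}(P)\to H^{n-1}(\Pi)$ is therefore injective on $H^1(SL(V);W)$. By Proposition \ref{prop:cusp} and Lemma \ref{lem:periods}, the restrictions of the $\zeta_d$ span a subspace of $H^1(SL(V);W)$ of dimension at least $\dim M_n$.
\end{proof}

\begin{example}
For $n=12$ the space $H^1(SL(V);W)$ has dimension three and its cuspidal part has dimension two. Since $\dim M_{12}=2$, the span of the $\xi_d$ meets the cuspidal part. So a non-zero class attached to Ramanujan's cusp form, in the eleventh cohomology of the moduli space of tori with eleven marked points, is pulled back from $\SOut(F_{12})$.
\end{example}

\begin{remark}
\label{rem:symplectic}
The classes $\zeta_d$ vanish on $Sp_n(\Z)$, and hence on the mapping class group of a once-punctured orientable surface. To see this, let $\omega$ be the symplectic form on $L$ and restrict to the Siegel space of forms $q=\omega(\cdot,J\cdot)$, where $J$ is a compatible complex structure. For $w=\omega(\cdot,v')$, the map (\ref{eq:defining}) becomes $J\mapsto Jv\in L_\R/\R v'$. It vanishes transversely on the locus where $v'=tJv$ for some $t>0$. The pair $(v',-v)$ defines the same locus as $(v,v')$. Along this locus the derivatives of the two defining maps are related by $\dot Jv'=-tJ\dot Jv$. The symplectic map $J$ matches the orientations of the two targets, while $-1$ reverses them because their dimension is odd. The submanifolds therefore cancel in pairs.
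\end{remark}

\begin{thebibliography}{99}

\bibitem{AB} A. Ash and A. Borel, {\it Generalized modular symbols}, in Cohomology of arithmetic groups and automorphic forms, Lecture Notes in Math. 1447, Springer, 1990.

\bibitem{BCG} N. Bergeron, P. Charollois and L. Garc\'\i a, {\it Transgressions of the Euler class and Eisenstein cohomology of $GL_N(\Z)$}, Jpn. J. Math. 15 (2020).

\bibitem{BV} M. Borinsky and K. Vogtmann, {\it The Euler characteristic of the moduli space of graphs}, Adv. Math. 432 (2023).

\bibitem{Br} R. Branchereau, {\it Eisenstein classes and generating series of modular symbols in $SL_N$}, preprint.

\bibitem{BW} S. Brun and T. Willwacher, {\it Graph homology computations}, New York J. Math. 30 (2024).

\bibitem{CHKV} J. Conant, A. Hatcher, M. Kassabov and K. Vogtmann, {\it Assembling homology classes in automorphism groups of free groups}, Comment. Math. Helv. 91 (2016).

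\bibitem{CV} J. Conant and K. Vogtmann, {\it Morita classes in the homology of automorphism groups of free groups}, Geom. Topol. 8 (2004).

\bibitem{CF} C. Consani and C. Faber, {\it On the cusp form motives in genus 1 and level 1}, Adv. Stud. Pure Math. 45 (2006).

\bibitem{Ga} S. Galatius, {\it Stable homology of automorphism groups of free groups}, Ann. of Math. 173 (2011).

\bibitem{GVW} M. Grego, T. V\'\i tek and T. Willwacher, {\it The homology of $\Out(F_8)$ and $\Aut(F_7)$}, arXiv:2609.30872.

\bibitem{HZ} J. Harer and D. Zagier, {\it The Euler characteristic of the moduli space of curves}, Invent. Math. 85 (1986).

\bibitem{HV} A. Hatcher and K. Vogtmann, {\it Rational homology of $\Aut(F_n)$}, Math. Res. Lett. 5 (1998).

\bibitem{Ko} M. Kontsevich, {\it Formal (non)commutative symplectic geometry}, in The Gelfand Mathematical Seminars 1990--1992, Birkh\"auser, 1993.

\bibitem{KMP} A. Kupers, J. Miller and P. Patzt, recent work on the non-vanishing of the Morita classes, as reported in \cite[\S1]{GVW}.

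\bibitem{Mo1} S. Morita, {\it Structure of the mapping class groups of surfaces: a survey and a prospect}, Geom. Topol. Monogr. 2 (1999).

\bibitem{Mo2} S. Morita, {\it Cohomological structure of the mapping class group and beyond}, in Problems on mapping class groups and related topics, Proc. Sympos. Pure Math. 74, Amer. Math. Soc., 2006; arXiv:math/0507308.

\end{thebibliography}

\end{document}
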